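\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbf{C}}
\newcommand{\R}{\mathbf{R}}
\newcommand{\Z}{\mathbf{Z}}
\newcommand{\Q}{\mathbf{Q}}
\newcommand{\e}{\mathbf{e}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\Nm}{\mathrm{N}}
\newcommand{\ba}{\mathbf{a}}
\newcommand{\bb}{\mathbf{b}}
\newcommand{\bx}{\mathbf{x}}
\newcommand{\fz}{\mathfrak{z}}
\newcommand{\ff}{\mathfrak{f}}
\newcommand{\fb}{\mathfrak{b}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cN}{\mathcal{N}}
\DeclareMathOperator{\sgn}{sgn}
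\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Log}{Log}

\begin{document}

\title{A Kronecker limit formula for arbitrary number fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Bergeron, Charollois and Garc\'ia expressed the derivative at $s=0$ of the smoothed partial zeta functions of a complex cubic field through the elliptic gamma function. We extend their formula to every number field. If the field has $r$ complex places, the relevant derivative is the $r$-th one. We write it as a finite signed sum of values of an explicit $r$-dimensional trigonometric series, which converges exponentially and satisfies a cocycle relation. For $r=1$ this series is essentially the logarithm of a multiple elliptic gamma function. The formula needs no smoothing, holds at all non-positive integers, and determines the leading term of every Artin $L$-function at these points.
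\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Kronecker's second limit formula computes the derivative at $s=0$ of a partial zeta function of an imaginary quadratic field by means of the theta function $\theta_0$. Bergeron, Charollois and Garc\'ia \cite[Theorem 3.2]{BCG} proved that the elliptic gamma function $\Gamma$ does the same for complex cubic fields. Write $\e(z)=e^{2\pi \ii z}$. In suitable strips the logarithms of these two functions are
\begin{align*}
-\log\theta_0(z,\tau)&=\sum_{k\neq0}\frac{\e(kz)}{k\,(1-\e(k\tau))},\\
\log\Gamma(z,\tau_1,\tau_2)&=\sum_{k\neq0}\frac{\e(kz)}{k\,(1-\e(k\tau_1))(1-\e(k\tau_2))}.
\end{align*}

In both cases the field has exactly one complex place. Now let $K$ be any number field, with $d$ archimedean places of which $r$ are complex. Its partial zeta functions of modulus $\ff\neq\mathcal O_K$ vanish to order at least $r$ at $s=0$. For $r\geq2$, Stark's conjectures predict that the $r$-th derivative is built from $r\times r$ determinants of logarithms, so one should not expect the logarithm of an infinite product. We show that the trigonometric series do generalise. The series attached to $K$ have the shape
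\begin{equation}\label{eq:shape}
\sum_{k\in\Z^r}\frac{\e(k\cdot z)}{t_1(k)\cdots t_r(k)\,(1-\e(k\cdot\tau_1))\cdots(1-\e(k\cdot\tau_d))},
\end{equation}
where $z,\tau_1,\dots,\tau_d\in\C^r$ and the linear forms $t_1,\dots,t_r$ are algebraic. A term whose denominator vanishes is replaced by the constant term of a Laurent expansion.

\medskip
\noindent{\it Example.} Let $K=\Q(\zeta)$ with $\zeta=\e(1/5)$, so that $r=d=2$, and let $\varepsilon=(1+\sqrt5)/2$. For $\alpha\in\Z[\varepsilon]$ with conjugate $\alpha'$ put
$$
T(\alpha)=\frac{\alpha(\zeta-1)-\alpha'(\zeta^2-1)}{\sqrt5},\qquad \psi(T)=\frac{\e(2T/5)}{1-\e(T)}.
$$
For $\ff=(1-\zeta)$ the second derivative is known from the class number formula, and our limit formula becomes
\begin{equation}\label{eq:example}
\log5\cdot\log\varepsilon=\frac{2\pi^2}{75}+4\sqrt5\sum_{0\neq\alpha\in\Z[\varepsilon]}\frac{\psi(T(\alpha))\,\psi(T(\varepsilon^2\alpha))}{\alpha\alpha'}.
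\end{equation}

\medskip
In general, let $\ff\neq\mathcal O_K$ and $\fb$ be coprime non-zero ideals of $\mathcal O_K$, and let $\zeta_\ff(\fb,s)$ be the partial zeta function of the narrow ray class of $\fb$ modulo $\ff$. Let $U$ be a torsion-free subgroup of finite index in the group $\mathcal O_\ff^{+,\times}$ of totally positive units congruent to $1$ modulo $\ff$, with positively oriented basis $u_1,\dots,u_{d-1}$. Choose any $a$ in the trace dual of $L=\ff\fb^{-1}$ with $\tr(a)\notin\Z$, and for $\varpi\in\mathfrak S_{d-1}$ put
\begin{equation}\label{eq:simplices}
\ba_\varpi=(a,\ u_{\varpi(1)}a,\ u_{\varpi(1)}u_{\varpi(2)}a,\ \dots,\ u_1\cdots u_{d-1}a).
\end{equation}
A \emph{type} $\Phi$ is a choice of one embedding above each complex place. In Section \ref{S:series} we define exponentially convergent series $G_m(h;\ba;\Phi)$, of which $G_0$ is the intrinsic form of \eqref{eq:shape}. Orientations and the sign of a type are fixed in \S\ref{S:formula}. Our main result (Theorem \ref{T:main}) gives the following.

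\medskip
\noindent{\bf Theorem.} {\it For every number field $K$ and every integer $m\geq0$, the function $\zeta_\ff(\fb,s)$ vanishes to order at least $r$ at $s=-m$, and}
$$
\frac{\zeta_\ff^{(r)}(\fb,-m)}{r!}=\frac{\Nm(\fb)^m}{[\mathcal O_\ff^{+,\times}:U]}\sum_{\varpi\in\mathfrak S_{d-1}}\sum_{\Phi}\sgn(\varpi)\sgn(\Phi)\,G_m(1;\ba_\varpi;\Phi).
$$

\medskip
Characters that are trivial at a real place do not contribute to the $r$-th derivative at $0$, but they can be reached through a quadratic extension of $K$. As a result the theorem determines the leading term of every Artin $L$-function at every non-positive integer (Corollary \ref{C:artin}). For $r=0$ the series are finite sums, and we get a formula of the kind found by Shintani \cite{Shintani}. For $r=1$ and $m=0$ we get a limit formula in terms of multiple elliptic gamma functions (Theorem \ref{T:one}), from which we recover the theorem of \cite{BCG}.

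We do not prove any algebraicity statement, and we do not decompose our series into determinants of logarithms. Note also that for $r\ge2$ the series \eqref{eq:shape} has small divisors. It converges because the $\tau_i$ are algebraic, and we do not obtain a holomorphic function of the $\tau_i$.

The proof does not use Eisenstein series. We factor the norm form of $K$ as $P_1\cdots P_d$, with one factor for each archimedean place, and contract the Koszul complex of $P_1,\dots,P_d$ in two $U$-equivariant ways. A smooth contraction produces the zeta value. A rational one produces the series $G_m$, through a residue computation along the $2^r$ components of the locus $P_1=\dots=P_d=0$. The only Diophantine input is Liouville's inequality.

The closest earlier work besides \cite{BCG} is that of Morain \cite{Morain0,Morain}. For fields with one complex place he constructs cocycles from Nishizawa's multiple elliptic gamma functions \cite{Nishizawa}, and conjectures that their values are units satisfying a limit formula. In the cubic case, Gray \cite{Gray} and Zhang \cite{Zhang} show that the values of \cite{BCG} do not depend on the base point, and Zhang proves Stark's conjecture for cyclotomic extensions of the field. Radchenko and Wheeler \cite{RW} prove algebraicity over real quadratic fields. With several complex places, a limit formula is classical for CM fields \cite{Konno}, where it comes from Hilbert modular Eisenstein series. For general fields one has Hecke's integral formula, and Bekki's cocycle \cite{Bekki} for the values at integers $s\geq2$.

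Several ideas below come from the theory of Eisenstein cocycles. Fourier sums of a cocycle of rational functions were introduced by Sczech \cite{Sczech}, and equivariant primitives of the Dirac current on a torus by Nori \cite{Nori}; see also \cite{BKL}. The simplices \eqref{eq:simplices} are those of Colmez \cite{Colmez}, and our degree argument is in the spirit of \cite{DF}. For iterated Laurent series and for perturbation off the walls, compare \cite{Hill,CDG}.

\section{A generalisation of the elliptic gamma function}\label{S:series}

In this section $L$ is a free abelian group of rank $n$ and $\Lambda=\mathrm{Hom}(L,\Z)$. We fix an orientation $\det:\wedge^n\Lambda\to\Z$ and write $V_\R=\Lambda\otimes\R$, $V_\C=\Lambda\otimes\C$. We also fix an ordered basis $\sigma_1,\dots,\sigma_n$ of $\Lambda\otimes\overline\Q$, and denote by $\xi_1,\dots,\xi_n$ the coordinates of $\xi\in V_\C$ in this basis. A \emph{linear form} always means a non-zero linear form on $V_\C$ with algebraic coefficients.

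\subsection{Laurent coefficients}
We expand functions of $\theta\in V_\C$ in the field
$$\mathbf F=\C((\theta_1))((\theta_2))\cdots((\theta_n)).$$
For $m\ge0$ we write $[f]_m$ for the coefficient of $(\theta_1\cdots\theta_n)^m$ in $f\in\mathbf F$. If $B$ is a product of $b$ linear forms, then $1/B(\theta)$ involves only monomials of total degree $-b$. Hence, for $A\in\C[[\theta]]$, a given coefficient of $A/B$ is a finite linear combination of coefficients of $A$, with weights independent of $A$.

Let $\cR$ be the graded ring generated by the polynomials on $V_\C$ and the inverses of linear forms. If $\bb$ is a vector or a tuple of vectors of $\Lambda$, let $\cR_\bb$ be the graded subring in which only the linear forms vanishing on all of $\bb$ are inverted. For a function $c$ on $\Lambda$ put $\Delta_ac(\xi)=c(\xi)-c(\xi-a)$.

\begin{lemma}\label{L:growth}
Let $f\in\cR$ have a denominator of degree $b$. For $\xi\in\Lambda$ write $f(\xi+\theta)=\sum_{\alpha\in\Z^n}f_\alpha(\xi)\theta^\alpha$ in $\mathbf F$.
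\begin{itemize}
\item[(i)] Each $f_\alpha$ has polynomial growth on $\Lambda$, and $f_\alpha=0$ if $\sum\alpha_i<-b$.
\item[(ii)] If $f\in\cR_a$, then $\Delta_a^kf_\alpha=0$ for $k$ large.
\item[(iii)] If $f$ is homogeneous of negative degree, then $[f(\theta)]_m=0$.
\end{itemize}
\end{lemma}

\begin{proof}
Let $B_\xi$ be the product of the linear factors of the denominator that vanish at $\xi$. There are finitely many possibilities for it. We have $f(\xi+\theta)=A_\xi(\theta)/B_\xi(\theta)$, and once $B_\xi$ is fixed each Taylor coefficient of $A_\xi$ is a fixed polynomial in $\xi$ and in the $1/\ell(\xi)$, where $\ell$ runs over the other factors. The number $\ell(\xi)\ne0$ lies in a fixed number field, has bounded denominator, and has conjugates $O(|\xi|)$. Taking its norm shows that $1/\ell(\xi)$ has polynomial growth. This proves (i).

In (ii) the denominator is invariant under translation by $a$, so $\Delta_a^kf=0$ for $k$ large. In (iii) all monomials of $f(\theta)$ have negative total degree.
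\end{proof}

\subsection{The series $G_m$}
For non-zero $v_1,\dots,v_n\in\Lambda\otimes\overline\Q$ put
$$
\Omega(v_1,\dots,v_n)=\frac1{\det(v_1,\dots,v_n)\,v_1^*\cdots v_n^*}\in\cR
$$
if the $v_i$ form a basis, with dual basis $(v_i^*)$, and put $\Omega=0$ otherwise. This function is homogeneous of degree $-n$, and does not change when a vector $v_i$ is rescaled.

Write $n=d+r$. Let $\ba=(a_1,\dots,a_d)$ be non-zero vectors of $\Lambda$. Let $\bx=(x_1,\dots,x_r)$ be non-zero vectors of $\Lambda\otimes\overline\Q$ whose complex span meets $V_\R$ only in $0$. Let $h$ be a point of the torus $\mathbf T=(L\otimes\R)/L$ lying off the \emph{walls} $a_i(h)\in\Z$, and let $y_i\in(0,1)$ be the fractional part of $a_i(h)$.

Suppose that $(\ba,\bx)$ is a basis of $V_\C$, and write
$$\xi=\sum_i\mu_i(\xi)a_i+\sum_jt_j(\xi)x_j.$$
For $\xi\in\Lambda$ define
\begin{equation}\label{eq:term}
T_\xi(\theta;h)=\frac{\e(\xi(h))}{\det(\ba,\bx)}\prod_{j=1}^r\frac1{t_j(\xi+\theta)}\prod_{i=1}^d\frac{\e(-y_i\mu_i(\xi+\theta))}{1-\e(-\mu_i(\xi+\theta))}.
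\end{equation}
This depends only on the class of $\xi$ modulo $M=\Z a_1+\dots+\Z a_d$.

\begin{definition}
For $m\geq0$ we set
$$
G_m(h;\ba;\bx)=\frac{(m!)^n}{(-2\pi\ii)^{nm}}\sum_{\xi\in\Lambda/M}[T_\xi(\theta;h)]_m
$$
if $(\ba,\bx)$ is a basis, and $G_m(h;\ba;\bx)=0$ otherwise.
\end{definition}

The group $\Lambda/M$ is the product of $\Z^r$ and a finite group, and $[T_\xi]_0=T_\xi(0;h)$ when no denominator vanishes at $\xi$. This explains the shape \eqref{eq:shape}.

A function $c:\Lambda\to\C$ of polynomial growth defines a distribution
$$\check c(h)=\sum_{\xi\in\Lambda}c(\xi)\e(\xi(h))$$
on $\mathbf T$.

\begin{proposition}\label{P:fourier}
The series $G_m(h;\ba;\bx)$ converges exponentially fast. Let $c(\xi)=[\Omega(\ba,\bx)(\xi+\theta)]_m$. Off the walls the distribution $\check c$ is a smooth function, and
$$
\check c(h)=(2\pi\ii)^d\,\frac{(-2\pi\ii)^{nm}}{(m!)^n}\,G_m(h;\ba;\bx).
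$$
\end{proposition}

\begin{proof}
We may assume that $(\ba,\bx)$ is a basis. Represent the classes of $\Lambda/M$ by vectors $\xi$ with $|\mathrm{Re}\,\mu_i(\xi)|\leq1/2$. By the hypothesis on $\bx$, the map $(\mu_i):V_\R\to\C^d$ is injective. Hence $|\xi|\ll1+\sum_i|\mathrm{Im}\,\mu_i(\xi)|$.

For $0<y<1$ the function $w\,\e(-yw)/(1-\e(-w))$ is holomorphic on the strip $|\mathrm{Re}\,w|\leq3/4$ and decays exponentially there. Therefore
$$T_\xi(\theta;h)=A_\xi(\theta;h)\,\Omega(\ba,\bx)(\xi+\theta),$$
where $A_\xi$ is holomorphic on a fixed polydisc around $\theta=0$ and is $O(e^{-C|\xi|})$ on it, for some $C>0$. Such a bound also holds for each derivative of $A_\xi$ in $h$, locally uniformly off the walls. Cauchy's inequalities and Lemma \ref{L:growth}(i) show that the series converges exponentially, together with all its derivatives in $h$.

For $\mu\in\C-\Z$ we have the Fourier expansion on $(0,1)$
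$$
2\pi\ii\,\frac{\e(-y\mu)}{1-\e(-\mu)}=\sum_{l\in\Z}\frac{\e(ly)}{\mu+l}.
$$
Fix $\xi$, and take $\theta$ small and off the polar hyperplanes. Then $(2\pi\ii)^dT_\xi(\theta;\cdot)$ is a bounded function on $\mathbf T$. Its Fourier coefficient at $\xi'$ is $\Omega(\ba,\bx)(\xi'+\theta)$ if $\xi'\in\xi+M$, and $0$ otherwise. After multiplication by a product of linear forms in $\theta$, this function is holomorphic near $\theta=0$ and bounded uniformly in $h$. So $[\,\cdot\,]_m$ commutes with taking Fourier coefficients, and the Fourier coefficients of $(2\pi\ii)^d[T_\xi]_m$ are the restriction of $c$ to $\xi+M$. As $c$ has polynomial growth, the sum over all cosets converges to $\check c$ in the sense of distributions.
\end{proof}

\subsection{Modular properties}
The functions $\Omega$ satisfy the relation of the modular symbols of \cite{AR}. This is well known; we include a proof since we need the degenerate cases.

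\begin{lemma}\label{L:cocycle}
For non-zero $v_0,\dots,v_n$ we have
$$\sum_{i=0}^n(-1)^i\,\Omega(v_0,\dots,\widehat{v_i},\dots,v_n)=0.$$
\end{lemma}

\begin{proof}
We may assume that the $v_i$ span. Put $c_i=(-1)^i\det(\dots,\widehat{v_i},\dots)$, so that $\sum c_iv_i=0$. The set $J=\{i:c_i\neq0\}$ has at least two elements. Write $\xi=\sum l_i(\xi)v_i$ with $l_i$ linear, and put $w_i=l_i/c_i$ for $i\in J$. If $i\in J$, the coordinates in the basis omitting $v_i$ are the $l_j-c_jw_i$. The sum therefore equals
$$
\prod_{j\in J}c_j^{-1}\prod_{j\notin J}l_j^{-1}\cdot\sum_{i\in J}\ \prod_{j\in J-\{i\}}(w_j-w_i)^{-1}.
$$
Up to sign, the last sum is the sum of the residues of $\prod_{j\in J}(w_j-w)^{-1}dw$, which is zero.
\end{proof}

Let $\ba=(a_0,\dots,a_d)$, and let a superscript $(i)$ denote omission of the entry of index $i$. Off the walls, Lemma \ref{L:cocycle} and Proposition \ref{P:fourier} give
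$$
\sum_{i=0}^d(-1)^iG_m(h;\ba^{(i)};\bx)=-2\pi\ii\sum_{j=1}^r(-1)^{d+j}G_m(h;\ba;\bx^{(j)}).
$$
Thus the $r$-dimensional series form a cocycle up to $(r-1)$-dimensional ones. For $r=1$ the right hand side is a finite sum, as in the modular identities of Felder--Varchenko \cite{FV} and Narukawa \cite{Narukawa}.

\section{A limit formula for Hecke $L$-functions of number fields}

From now on $K$ is a number field of degree $n=d+r$ with $r$ complex places and $r_1=d-r$ real places. We fix a lattice $L\subset K$ of rank $n$, an element $h\in K-L$ and an integer $m\ge0$. We also fix a torsion-free group $U$ of totally positive units, of finite index in $\mathcal O_K^\times$, that preserves $L$ and $h+L$.

We identify $\Lambda$ with the trace dual of $L$, so that $\xi(y)=\tr(\xi y)$, and let $U$ act on it by multiplication. Put $D=|\mathrm{disc}(L)|^{1/2}$.

\subsection{Partial zeta functions}
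Let $(h+L)^+$ be the set of totally positive elements of $h+L$, and put
$$\zeta(h+L,s)=\sum_{y\in(h+L)^+/U}\Nm(y)^{-s}.$$
The partial zeta functions of the introduction are
\begin{equation}\label{eq:ray}
\zeta_\ff(\fb,s)=[\mathcal O_\ff^{+,\times}:U]^{-1}\,\Nm(\fb)^{-s}\,\zeta(1+\ff\fb^{-1},s).
\end{equation}

For a set $J$ of real places let $\omega_J(y)=\prod_{v\in J}\sgn(y_v)$, and put
$$
Z_J(s)=\sum_{y\in(h+L)/U}\frac{\omega_J(y)}{|\Nm(y)|^s},\qquad
Z^*_J(s)=\sum_{\xi\in(\Lambda-\{0\})/U}\frac{\omega_J(\xi)\,\e(\xi(h))}{|\Nm(\xi)|^s}.
$$
Let $\Gamma_\R(s)=\pi^{-s/2}\Gamma(s/2)$, $\Gamma_\C(s)=2(2\pi)^{-s}\Gamma(s)$, and
$$\gamma_J(s)=\Gamma_\R(s+1)^{|J|}\Gamma_\R(s)^{r_1-|J|}\Gamma_\C(s)^r.$$
The functional equation of Hecke and Tate \cite{TateThesis} says that both series continue meromorphically and that
\begin{equation}\label{eq:FE}
D\,\gamma_J(s)Z_J(s)=(-\ii)^{|J|}\gamma_J(1-s)Z_J^*(1-s).
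\end{equation}
Since $0\notin h+L$, the only possible pole of either side is at $s=1$. In particular $Z_J^*$ is holomorphic for $\mathrm{Re}(s)>0$. We write $Z^*$ for the series $Z_J^*$ with $\omega_J=\sgn(\Nm)^{m+1}$.

\begin{lemma}\label{L:FE}
The function $\zeta(h+L,s)$ vanishes to order at least $r$ at $s=-m$, and
$$
\frac{\zeta^{(r)}(h+L,-m)}{r!}=\frac{(-2\pi)^r}{D}\left(\frac{m!}{(2\pi\ii)^{m+1}}\right)^nZ^*(m+1).
$$
\end{lemma}

\begin{proof}
We have $\zeta(h+L,s)=2^{-r_1}\sum_JZ_J(s)$. Put $C=m!/(2\pi\ii)^{m+1}$. In \eqref{eq:FE}, a real place contributes the factor $(-\ii)^p\Gamma_\R(1-s+p)/\Gamma_\R(s+p)$, where $p=1$ if the place lies in $J$ and $p=0$ otherwise. At $s=-m$ this factor vanishes if $p\equiv m\bmod2$, and equals $2C$ otherwise. A complex place contributes
$$\Gamma_\C(1-s)/\Gamma_\C(s)=-2\pi C^2(s+m)+O((s+m)^2).$$
So only one set $J$ contributes to the coefficient of $(s+m)^r$, and it gives the stated value.
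\end{proof}

\subsection{A Kronecker limit formula}\label{S:formula}
Number the embeddings $\sigma_1,\dots,\sigma_n$ of $K$ so that $\sigma_1,\dots,\sigma_d$ represent the archimedean places, the first $r$ of them are complex, and $\sigma_{d+j}=\overline{\sigma}_j$ for $1\le j\le r$. They form a basis of $V_\C=\mathrm{Hom}(L,\C)$, in which $\xi\in K$ has coordinates $\sigma_i(\xi)$. We use this basis in Section \ref{S:series}. We orient $\Lambda$ by declaring a basis $(b_k)$ positive if $\det(\sigma_i(b_k))=\ii^rD^{-1}$.

A \emph{type} is a tuple $\Phi=(\varphi_1,\dots,\varphi_r)$ with $\varphi_j\in\{\sigma_j,\sigma_{d+j}\}$. Its sign is
$$\sgn(\Phi)=(-1)^{\#\{j\,:\,\varphi_j=\sigma_j\}}.$$
Its span $\langle\Phi\rangle\subset V_\C$ meets the conjugate subspace only in $0$, so it contains no non-zero real vector.

Call $a\in\Lambda$ \emph{admissible} if $a(h)\notin\Z$. Such vectors exist because $h\notin L$, and $U$ permutes them freely. Let $C_p$ be the free abelian group on the $p$-tuples of admissible vectors, with
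$$\partial(a_1,\dots,a_p)=\sum_i(-1)^{i-1}(a_1,\dots,\widehat{a_i},\dots,a_p).$$
Then $\cdots\to C_2\to C_1\to C_0=\Z$ is a free resolution of $\Z$ over $\Z[U]$.

Put $\Log y=(\log|\sigma_v(y)|)_{1\le v\le d}$ and $\mathbf 1=(1,\dots,1)\in\R^d$. A basis $u_1,\dots,u_{d-1}$ of $U$ is \emph{positively oriented} if $\det(\mathbf 1,\Log u_1,\dots,\Log u_{d-1})>0$. For such a basis and an admissible $a$, the chain
$$\fz_a=\sum_{\varpi\in\mathfrak S_{d-1}}\sgn(\varpi)\,\ba_\varpi\in C_d,$$
with $\ba_\varpi$ as in \eqref{eq:simplices}, represents the positive generator of $H_{d-1}(U,\Z)$. A \emph{fundamental cycle} is any element of $C_d$ representing this generator. Equivalently, it is congruent to $\fz_a$ modulo $\partial C_{d+1}+I_UC_d$, where $I_U$ is the augmentation ideal.

\begin{theorem}\label{T:main}
For every fundamental cycle $\fz=\sum n_\ba\,\ba$ we have
$$
\frac{\zeta^{(r)}(h+L,-m)}{r!}=\sum_\ba n_\ba\sum_\Phi\sgn(\Phi)\,G_m(h;\ba;\Phi).
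$$
\end{theorem}

By \eqref{eq:ray}, this contains the theorem of the introduction.

\medskip
\noindent{\it Remark.} Call a tuple $(a_j)$ \emph{generic} if all the square minors of the matrix $(\sigma_i(a_j))$ are non-zero. Generic tuples span a $U$-stable subcomplex of $C_\bullet$. The admissible vectors contain a coset of a subgroup of finite index of $\Lambda$, so they do not lie in a finite union of hyperplanes. Hence, given finitely many generic tuples $\bb$, there is an admissible $a$ such that all the $(a,\bb)$ are generic. The subcomplex is therefore exact, so it is again a free resolution. In particular generic fundamental cycles exist.

\subsection{Relation with Stark's conjectures}
Say that a Hecke character $\chi$ of $K$ of finite order is \emph{$m$-odd} if its component at each real place is $\sgn^{m+1}$. Stark's conjectures \cite{Tate} predict that for a non-trivial $0$-odd $\chi$, the number $L^{(r)}(\chi,0)$ is an algebraic multiple of an $r\times r$ regulator. Theorem \ref{T:main} gives a series for this number, and in fact for all the leading terms that occur in these conjectures. Let $\mathcal G_m$ be the $\overline\Q$-span of the numbers $G_m(h;\ba;\Phi)$ attached as above to all number fields.

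\begin{corollary}\label{C:artin}
If $\chi$ is $m$-odd and $(\chi,m)\neq(1,0)$, then the leading Taylor coefficient of $L(\chi,s)$ at $s=-m$ lies in $\mathcal G_m$. The leading coefficient at $s=-m$ of any Artin $L$-function is a quotient of two finite products of elements of $\mathcal G_m$.
\end{corollary}

\begin{proof}
Let $\chi$ be $m$-odd with $(\chi,m)\ne(1,0)$. Since $L(\overline\chi,m+1)$ is finite and non-zero, the functional equation shows that $L(\chi,s)$ has order exactly $r$ at $-m$. Let $\ff$ be the conductor of $\chi$ if this is not $\mathcal O_K$. Otherwise let $\ff$ be a prime $\mathfrak p$, chosen with $\chi(\mathfrak p)\neq1$ if $\chi\neq1$. Then $\sum_\fb\chi(\fb)\zeta_\ff(\fb,s)$, summed over the narrow ray classes, equals $L(\chi,s)$ or $(1-\chi(\mathfrak p)\Nm(\mathfrak p)^{-s})L(\chi,s)$. The extra factor is a non-zero algebraic number at $s=-m$, so the first claim follows from the theorem.

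If the trivial character is $0$-odd, then $\zeta_K$ has order $r-1$ at $0$, and the same argument shows that its leading coefficient times $\log\Nm(\mathfrak p)$ lies in $\mathcal G_0$. The case $K=\Q(\ii)$ shows that $\log p\in\mathcal G_0$ for every prime $p$. So the second claim holds for all $m$-odd characters.

Suppose that $\chi$ is not $m$-odd. Choose $c\in K^\times$ that is negative exactly at the real places where the component of $\chi$ is not $\sgn^{m+1}$. Let $\chi_c$ be the quadratic character of $K'=K(\sqrt c)$. Both $\chi\chi_c$ and $\chi\circ\Nm_{K'/K}$ are $m$-odd, and
$$L(\chi,s)=L(\chi\circ\Nm_{K'/K},s)/L(\chi\chi_c,s).$$
This proves the second claim for all Hecke characters of finite order. Brauer induction gives the general case.
\end{proof}

\section{Derivatives of partial zeta functions at $s=-m$}

This section proves Theorem \ref{T:main}. For an imaginary quadratic field and $m=0$, the classical proof starts from the identity
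$$
\frac1{|k\tau+l|^2}=\frac1{k(\tau-\overline\tau)}\left(\frac1{k\overline\tau+l}-\frac1{k\tau+l}\right),
$$
which has one term for each type, and then sums over $l$. In general the right hand side is replaced by the rational function
\begin{equation}\label{eq:F}
F(\ba)=\ii^{-r}D\sum_\Phi\sgn(\Phi)\,\Omega(\ba,\Phi).
\end{equation}
We shall define a $U$-invariant summation functional $S$ and two further cocycles $\eta^{\rm sm}$ and $\eta^{\rm rat}$. For a generic fundamental cycle $\fz$ we then prove that
\begin{equation}\label{eq:strategy}
\begin{split}
S(F(\fz))&=(-1)^{d-1}S(\eta^{\rm rat}(\fz))\\
&=(-1)^{d-1}S(\eta^{\rm sm}(\fz))\\
&=(-1)^{nm}Z^*(m+1).
\end{split}
\end{equation}

Let $U$ act on functions by $(uf)(\xi)=f(u^{-1}\xi)$. For tuples $\ba$, $\bb$ of non-zero vectors of $\Lambda$, of lengths $d$ and $d+1$, we have
\begin{equation}\label{eq:Fcocycle}
F(u\ba)=uF(\ba),\qquad F(\partial\bb)=0.
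\end{equation}
The first relation holds because $u$ has determinant $1$ and each $\varphi_j$ is an eigenvector of $u$. The second follows from Lemma \ref{L:cocycle} applied to the tuples $(\bb,\Phi)$: the terms omitting $\varphi_j$ cancel between two types that differ only at $j$.

\subsection{The summation functional}
Let $\cS$ be the algebra spanned by the smooth functions $V_\R-\{0\}\to\C$ that are positively homogeneous of integral degree. Linear forms are not zero divisors in $\cS$. Let $\cA\supset\cR$ be the algebra obtained from $\cS$ by inverting them.

Taylor expansion at $\xi\in\Lambda-\{0\}$, written in the coordinates $\theta_i$, is a homomorphism $\cS\to\C[[\theta]]$. It extends to a homomorphism $f\mapsto f(\xi+\theta)$ from $\cA$ to $\mathbf F$. For $f\in\cA$ put
$$c_f(\xi)=[f(\xi+\theta)]_m\quad(\xi\neq0),\qquad c_f(0)=0.$$
By Lemma \ref{L:growth}(iii), the first formula also holds at $\xi=0$ if $f\in\cR$ is homogeneous of negative degree.

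Extend homogeneous functions by $0$ at the origin. For $g\in\cS$ and $f\in\cR$ we then have
\begin{equation}\label{eq:leibniz}
c_{gf}=\sum_{\beta\in\Z_{\ge0}^n}\frac{\partial^\beta g}{\beta!}\,f_{(m,\dots,m)-\beta}.
\end{equation}
By Lemma \ref{L:growth}(i) this sum is finite, and every $c_f$ with $f\in\cA$ has polynomial growth. We call $f\in\cA$ \emph{summable} if the distribution $\check c_f$ is smooth near $h$, and we then put $S(f)=\check c_f(h)$.

Let $\cM=\sum_a\cS\cdot\cR_a$, where $a$ runs over the admissible vectors. This is a $U$-stable $\cS$-submodule of $\cA$ containing $\cS$.

\begin{lemma}\label{L:S}
\begin{itemize}
\item[(i)] If $f$ is summable and $u\in U$, then $uf$ is summable and $S(uf)=S(f)$.
\item[(ii)] If $a$ is admissible and $f\in\cR_a$ is homogeneous of negative degree, then $f$ is summable and $S(f)=0$.
\item[(iii)] Every element of $\cM$ is summable.
\end{itemize}
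\end{lemma}

\begin{proof}
The unit $u$ acts diagonally on the coordinates and fixes $\theta_1\cdots\theta_n$. Hence $c_{uf}(\xi)=c_f(u^{-1}\xi)$ and $\check c_{uf}(y)=\check c_f(uy)$. As $uh\equiv h \bmod L$, this proves (i).

For $c$ of polynomial growth and $a\in\Lambda$ we have
\begin{equation}\label{eq:difference}
(1-\e(a(y)))^k\,\check c(y)=\sum_{\xi\in\Lambda}\Delta_a^kc(\xi)\,\e(\xi(y)).
\end{equation}
By Lemma \ref{L:growth}(ii), if $a$ is admissible and $f\in\cR_a$, then every $\check f_\alpha$ vanishes near $h$. This gives (ii).

Now let $g$ be smooth and homogeneous of degree $l\in\C$. Then $\Delta_a^kg(\xi)=O(|\xi|^{\mathrm{Re}(l)-k})$. Applying \eqref{eq:difference} with all $a\in\Lambda$ and all $k$, we see that $\check g$ is smooth on $\mathbf T-\{0\}$. Multiplying Fourier coefficients by $g$ amounts to convolving with $\check g$, so it does not enlarge singular supports. Part (iii) now follows from \eqref{eq:leibniz}.
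\end{proof}

\subsection{The Koszul complex}
For $1\le v\le d$, put $P_v=\xi_v\xi_{d+v}$ if $v\leq r$ and $P_v=\xi_v$ otherwise. Thus $P_1\cdots P_d=\Nm$. The common zero locus of the $P_v$ in $V_\C$ is the union of the spaces $\langle\Phi\rangle$. The ideal $(P_1,\dots,P_d)$ is radical, since it is generated by squarefree monomials.

Consider the exterior algebra $\wedge^\bullet\cA^d$ on generators $e_1,\dots,e_d$. Let $\iota$ be the $\cA$-linear antiderivation with $\iota e_v=P_v$. It commutes with $U$ if we set $ue_v=P_v(u)^{-1}e_v$. We identify $\wedge^d\cA^d$ with $\cA$ by means of the $U$-invariant element $e_1\wedge\dots\wedge e_d$.

A \emph{section} is an element $\rho=\sum\rho_ve_v$ with $\iota\rho=1$ and with $\rho_v$ homogeneous of degree $-\deg P_v$. An example is $e_1/P_1$. A section contracts the complex:
\begin{equation}\label{eq:contract}
\iota(\rho\wedge\omega)+\rho\wedge\iota\omega=\omega.
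\end{equation}
In particular $\iota$ is injective in degree $d$.

Consider a set of tuples of length at most $d$ that is closed under taking subtuples. A \emph{system} on this set is a choice of a section $\rho_\bb$ for each non-empty $\bb$. It defines elements $\eta(\bb)\in\wedge^{|\bb|}\cA^d$, extended linearly to chains, by
$$\eta(\emptyset)=1,\qquad\eta(\bb)=\rho_\bb\wedge\eta(\partial\bb).$$
By induction and \eqref{eq:contract}, $\iota\eta(\bb)=\eta(\partial\bb)$. If $|\ba|=d$, then $\eta(\ba)\in\cA$ is homogeneous of degree $-n$. If $|\bb|=d+1$ and the faces of $\bb$ lie in our set, then $\eta(\partial\bb)$ is killed by $\iota$, so it is zero.

\begin{lemma}\label{L:homotopy}
Let $\eta$ and $\eta'$ come from two systems $(\rho_\bb)$ and $(\rho'_\bb)$. Put $H(\emptyset)=0$ and
$$H(\bb)=\rho_\bb\wedge\big(\eta(\bb)-\eta'(\bb)-H(\partial\bb)\big)\qquad(0<|\bb|<d).$$
Then $\eta(\ba)-\eta'(\ba)=H(\partial\ba)$ whenever $|\ba|=d$.
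\end{lemma}

\begin{proof}
Put $\omega(\bb)=\eta(\bb)-\eta'(\bb)-H(\partial\bb)$, with $\omega(\emptyset)=0$. Suppose that $\iota H=\omega$ on the tuples shorter than $\bb$. Then
$$\iota\omega(\bb)=\eta(\partial\bb)-\eta'(\partial\bb)-\omega(\partial\bb)=0.$$
If $|\bb|<d$, then \eqref{eq:contract} gives $\iota H(\bb)=\omega(\bb)$, and the induction continues. If $|\bb|=d$, the injectivity of $\iota$ gives $\omega(\bb)=0$.
\end{proof}

\subsection{The smooth system}
Choose a smooth function $\kappa\geq0$ on $[0,1]$ that vanishes on $[0,\frac1{2d}]$ and is positive on $[\frac1d,1]$. For $\xi\in V_\R-\{0\}$ and $1\le v\le d$ put
$$
q_v(\xi)=\frac{|\xi_v|^2}{|\xi_1|^2+\dots+|\xi_d|^2},\qquad\lambda_v=\frac{\kappa(q_v)}{\kappa(q_1)+\dots+\kappa(q_d)}.
$$
Since $\lambda_v$ vanishes near $\xi_v=0$, the section
$$\rho^a=\sum_v\frac{\lambda_v(\xi/a)}{P_v(\xi)}\,e_v$$
has coefficients in $\cS$. It satisfies $u\rho^a=\rho^{ua}$. Let $\eta^{\rm sm}$ come from the system $\rho_{(a_1,\dots,a_p)}=\rho^{a_1}$, defined on all admissible tuples of length at most $d$. By induction $\eta^{\rm sm}(a_1,\dots,a_p)=\rho^{a_1}\wedge\dots\wedge\rho^{a_p}$. In particular, for $|\ba|=d$,
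$$\eta^{\rm sm}(\ba)=\det\big(\lambda_v(\xi/a_i)\big)/\Nm(\xi).$$

\begin{lemma}\label{L:smooth}
For every fundamental cycle $\fz$ we have
$$(-1)^{d-1}S(\eta^{\rm sm}(\fz))=(-1)^{nm}Z^*(m+1).$$
\end{lemma}

\begin{proof}
The map $S\circ\eta^{\rm sm}$ kills $\partial C_{d+1}+I_UC_d$, so we may take $\fz=\fz_a$. Write $(-1)^{d-1}\eta^{\rm sm}(\fz_a)=w/\Nm$. The function $w$ is smooth and homogeneous of degree $0$, and it vanishes near the locus $\Nm=0$ in $V_\R-\{0\}$. We claim that
\begin{equation}\label{eq:partition}
\sum_{u\in U}w(u\xi)=1\qquad(\Nm(\xi)\neq0).
\end{equation}

By Dirichlet's theorem $\Log U$ is a lattice in $E=\R^d/\R\mathbf 1$, so the sum is locally finite. The claim is trivial if $d=1$. If $d\geq2$, orient $E$ by $\det(\mathbf 1,\cdots)$. The affine simplices $\Log(u\ba_\varpi)$ triangulate $E$, and $\sgn(\varpi)$ is their orientation.

Fix $\xi$, and let $\Sigma\subset\R^d$ be the standard simplex. The map $Q(y)=q(e^{-y}\xi)$ is a diffeomorphism of degree $(-1)^{d-1}$ from $E$ onto the interior of $\Sigma$. Let $Q':E\to\Sigma$ be the map that is affine on each simplex and sends the vertex $\Log(ua)$ to $\lambda(\xi/ua)$. As $y\to\infty$, the smallest coordinate of $Q(y)$ tends to $0$. The simplices have bounded diameter, so for $y$ large the same coordinate of $Q'(y)$ is zero. The linear homotopy from $Q$ to $Q'$ therefore extends to a homotopy of maps of spheres $E\cup\{\infty\}\to\Sigma/\partial\Sigma$, and $Q'$ has degree $(-1)^{d-1}$.

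The degree of $Q'$ is also the sum of the signed volumes of the images of the simplices, if $\Sigma$ is given volume $1$. A simplex with vertices $\lambda(\xi/a_i)$ has signed volume $\det(\lambda_v(\xi/a_i))$. This proves \eqref{eq:partition}.

The operator $\mathcal D=(m!)^{-n}(\partial_{\xi_1}\cdots\partial_{\xi_n})^m$ commutes with $U$, and $c_{w/\Nm}$ is the restriction to $\Lambda$ of $g=\mathcal D(w/\Nm)$. By \eqref{eq:partition},
$$\sum_{u\in U}g(u\xi)=\mathcal D(1/\Nm)(\xi)=(-1)^{nm}\Nm(\xi)^{-m-1}.$$
For $s\in\C$ the function $g_s=g\,|\Nm|^{-s}$ is smooth and homogeneous. Formula \eqref{eq:difference}, with $a$ admissible and $k$ large, shows that $\check g_s(h)$ is an entire function of $s$. For $\mathrm{Re}(s)>0$ its series converges absolutely, and grouping the terms into $U$-orbits gives
$$\check g_s(h)=(-1)^{nm}Z^*(m+1+s).$$
The lemma follows by letting $s\to0$.
\end{proof}

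\subsection{Rational systems}
Call a system \emph{rational} if all the $\rho_\bb$ have coefficients in $\cR$, and if for $|\bb|<d$ the coefficients of $\rho_\bb$ lie in $\cR_\bb$.

Such sections exist. Indeed, if $|\bb|<d$, then $(\bb,\Phi)$ has at most $n-1$ entries, so some linear form $\ell_\Phi$ vanishes on it. The product $p=\prod_\Phi\ell_\Phi$ vanishes on every $\langle\Phi\rangle$. Hence $p=\sum A_vP_v$ with $A_v$ homogeneous polynomials, and we may take $\rho_\bb=p^{-1}\sum A_ve_v$. For $|\bb|=d$ we may take $e_1/P_1$. Since $U$ acts freely on non-empty tuples, these choices can be made equivariantly. We fix an equivariant rational system on the admissible tuples, and write $\eta^{\rm rat}$ for the resulting map.

Put $\cN_\bb=\sum_{a\in\bb}\cR_a$. This is an $\cR_\bb$-module, and it increases with $\bb$. By induction, $\eta(\bb)$ has coefficients in $\cN_\bb$ for $0<|\bb|<d$ and any rational system. The same holds for the element $H(\bb)$ attached to two rational systems.

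\begin{lemma}\label{L:compare}
For every fundamental cycle $\fz$, the element $\eta^{\rm rat}(\fz)$ is summable and $S(\eta^{\rm rat}(\fz))=S(\eta^{\rm sm}(\fz))$.
\end{lemma}

\begin{proof}
Apply Lemma \ref{L:homotopy} with $\eta=\eta^{\rm sm}$ and $\eta'=\eta^{\rm rat}$. The map $H$ is $U$-equivariant. Its coefficients lie in $\cM$, since $\cM$ is an $\cS$-module containing $\cS$ and all the $\cN_\bb$. We have $\eta^{\rm sm}(\fz)-\eta^{\rm rat}(\fz)=H(\partial\fz)$. This is zero if $d=1$. If $d\geq2$, then $\partial\fz\in I_UC_{d-1}$, so the difference lies in $I_U\cM$. We conclude by Lemma \ref{L:S}(i) and (iii).
\end{proof}

The next lemma is where the types appear. The last step of its proof is a form of the transformation law for Grothendieck residues.

\begin{lemma}\label{L:residue}
For a generic admissible tuple $\ba=(a_1,\dots,a_d)$ we have
$$F(\ba)\equiv(-1)^{d-1}\eta^{\rm rat}(\ba)\mod\cN_\ba.$$
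\end{lemma}

\begin{proof}
By genericity each $(\ba,\Phi)$ is a basis. Denote its dual basis by $(\mu_i^\Phi,t_j^\Phi)$. Let $\varphi'_v$ be the embedding above the place $v$ that does not occur in $\Phi$, and put $D_\Phi=\det(\varphi_v'(a_i))$. The determinant of $(\ba,\Phi)$ in the basis $(\sigma_i)$ is $\sgn(\Phi)D_\Phi$. By our choice of orientation it is also $\ii^rD^{-1}\det(\ba,\Phi)$. So \eqref{eq:F} becomes
\begin{equation}\label{eq:Fexplicit}
F(\ba)=\sum_\Phi\frac1{D_\Phi\prod_jt_j^\Phi\prod_i\mu_i^\Phi}.
\end{equation}

\smallskip
\emph{Step 1: a system adapted to $\ba$.} Use the dual basis for one type as coordinates $(X_1,\dots,X_d,t_1,\dots,t_r)$. Let $B$ be the ring obtained from $\C[t]$ by inverting the linear forms in $t$. We have $\mu_i^\Phi=X_i-\beta_i^\Phi$, where $\beta_i^\Phi$ is zero or a linear form in $t$. Let $E_i$ be the set of distinct $\beta_i^\Phi$, and put
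$$p_i=\prod_{\beta\in E_i}(X_i-\beta)\in B[X_i].$$
The differences of the roots of $p_i$ are units of $B$. Since $p_i$ vanishes on every $\langle\Phi\rangle$, there is a matrix $A$ of homogeneous polynomials with
\begin{equation}\label{eq:AP}
p_i=\sum_vA_{iv}P_v.
\end{equation}
The section $\rho^{(i)}=p_i^{-1}\sum_vA_{iv}e_v$ has coefficients in $\cR_\bb$ for every subtuple $\bb$ of $\ba$ that omits $a_i$.

For a proper subtuple $\bb$ put $\rho'_\bb=\rho^{(i)}$, where $i$ is the least omitted index. Put $\rho'_\ba=\rho^{(1)}$. This is a rational system on the subtuples of $\ba$. Lemma \ref{L:homotopy} gives $\eta^{\rm rat}(\ba)\equiv\eta'(\ba)$ modulo $\cN_\ba$.

\smallskip
\emph{Step 2: computation of $\eta'(\ba)$.} Unwinding the recursion, and recording the order $\varpi$ in which the entries are removed, we find
$$
\eta'(\ba)=\sum_{\varpi\in\mathfrak S_d}\sgn(\varpi)\,\rho^{(1)}\wedge\rho^{(i_1)}\wedge\dots\wedge\rho^{(i_{d-1})},\qquad i_k=\min_{l\le k}\varpi(l).
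$$
A term vanishes unless $1,i_1,\dots,i_{d-1}$ are distinct. This forces $\varpi$ to be the order-reversing permutation. Hence
$$
(-1)^{d-1}\eta'(\ba)=\rho^{(1)}\wedge\dots\wedge\rho^{(d)}=\frac{\det A}{p_1\cdots p_d}.
$$

\smallskip
\emph{Step 3: partial fractions.} An element of $p_iB[X]$, divided by $p_1\cdots p_d$, lies in $\cR_{a_i}$. Lagrange interpolation of $\det A$ modulo $(p_1,\dots,p_d)B[X]$ therefore gives
\begin{equation}\label{eq:lagrange}
\frac{\det A}{p_1\cdots p_d}\equiv\sum_{\beta\in E_1\times\dots\times E_d}\frac{\det A(\beta)}{\prod_ip_i'(\beta_i)}\cdot\frac1{\prod_i(X_i-\beta_i)}\mod\cN_\ba.
\end{equation}
Here $A(\beta)$ is obtained by substituting $X=\beta$.

By \eqref{eq:AP}, the matrix $A(\beta)$ kills the vector $(P_v(\beta))\in B^d$. So $\det A(\beta)=0$ unless this vector is zero. It is zero exactly when the $r$-dimensional subspace $X=\beta(t)$ is one of the $\langle\Phi\rangle$, that is, when $\beta=\beta^\Phi$ for a type $\Phi$, necessarily unique. In that case, differentiating \eqref{eq:AP} at $X=\beta$ gives
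$$
\prod_ip_i'(\beta_i)=\det A(\beta)\cdot\det\Big(\frac{\partial P_v}{\partial X_i}(\beta)\Big).
$$
Now $\partial/\partial X_i$ is the derivative along $a_i$, and substituting $X=\beta^\Phi$ means evaluating at $\sum_jt_j^\Phi\varphi_j$. So the entry $\partial P_v/\partial X_i(\beta)$ equals $\varphi'_v(a_i)$ for real $v$, and $t_v^\Phi\varphi_v'(a_i)$ for complex $v$. The Jacobian determinant is thus $D_\Phi\prod_jt_j^\Phi$, and the right hand side of \eqref{eq:lagrange} is \eqref{eq:Fexplicit}.
\end{proof}

\subsection{Proof of Theorem \ref{T:main}}
By Proposition \ref{P:fourier}, the function $F(\ba)$ is summable for every admissible tuple $\ba$. If $\mathbf G$ denotes the right hand side of the theorem, then
\begin{equation}\label{eq:SF}
S(F(\fz))=\ii^{-r}D\,(2\pi\ii)^d\,\frac{(-2\pi\ii)^{nm}}{(m!)^n}\,\mathbf G.
\end{equation}
By \eqref{eq:Fcocycle} and Lemma \ref{L:S}(i), this number does not depend on the fundamental cycle. We may thus assume that $\fz$ is generic.

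The difference of the two sides in Lemma \ref{L:residue} is homogeneous of degree $-n$. As the rings $\cR_{a_i}$ are graded, it is a sum of elements of these rings that are homogeneous of degree $-n$. By Lemma \ref{L:S}(ii) it is killed by $S$. This is the first equality in \eqref{eq:strategy}. The other two are Lemmas \ref{L:compare} and \ref{L:smooth}.

Combining \eqref{eq:strategy}, \eqref{eq:SF} and Lemma \ref{L:FE}, we obtain
$$
\frac{\zeta^{(r)}(h+L,-m)}{r!}=(-2\pi)^r\,\ii^{-r}\,(2\pi\ii)^{d-n}\,\mathbf G=\mathbf G,
$$
which proves the theorem. \qed

\section{Relation with the elliptic gamma function}

\subsection{Points on the walls}
In \cite{BCG} the point $h$ lies on the walls, so we first remove the admissibility condition. Suppose that $K$ has a real place. Let $\nu\neq0$ be a vector in the corresponding factor $\R$ of $K\otimes\R$. Then $a(\nu)\neq0$ for all non-zero $a\in\Lambda$, while $\varphi(\nu)=0$ for every complex embedding $\varphi$.

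\begin{lemma}\label{L:walls}
For any $d$-tuple $\ba$ of non-zero vectors of $\Lambda$, the limit
$$G_m(h;\ba;\Phi):=\lim_{\delta\to0^+}G_m(h+\delta\nu;\ba;\Phi)$$
exists. With this definition, Theorem \ref{T:main} holds for fundamental cycles made of arbitrary non-zero vectors of $\Lambda$.
\end{lemma}

\begin{proof}
For small $\delta,\delta_0>0$, formula \eqref{eq:term} gives
$$T_\xi(\theta;h+\delta\nu)=\e\big((\delta_0-\delta)\theta(\nu)\big)\,T_\xi(\theta;h+\delta_0\nu).$$
So each term of the series is a polynomial in $\delta$ of degree at most $n(m+1)$. The same is then true of the sum, and the limit exists.

For $y$ off the walls, Proposition \ref{P:fourier} and \eqref{eq:Fcocycle} show that $\sum_\Phi\sgn(\Phi)G_m(y;\ba;\Phi)$ vanishes on boundaries, and takes the same value at $(y,u\ba)$ and at $(uy,\ba)$. Now $u(h+\delta\nu)\equiv h+\delta'\nu \bmod L$, where $\delta'/\delta$ is a positive constant. So the limit is $U$-invariant and vanishes on boundaries. It therefore has the same value on all fundamental cycles.
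\end{proof}

\subsection{Fields with one complex place}
Let $r=1$ and $n=d+1\geq3$, and put $x=\sigma_n$. For $\tau_1,\dots,\tau_d$ in the upper half-plane put
$$
\Gamma(z,\tau_1,\dots,\tau_d)=\prod_{j\in\Z_{\geq0}^d}\frac{\big(1-\e(\sum_i(j_i+1)\tau_i-z)\big)^{(-1)^d}}{1-\e(z+\sum_ij_i\tau_i)}.
$$
Extend it to non-real $\tau_i$ by the rule
$$\Gamma(z,\dots,\tau_i,\dots)=\Gamma(z-\tau_i,\dots,-\tau_i,\dots)^{-1}.$$
This is the function of \cite{Nishizawa} raised to the power $(-1)^d$. For $d=2$ it is the elliptic gamma function. If $z\in\R+\sum_i(0,1)\tau_i$, then
\begin{equation}\label{eq:loggamma}
\Gamma(z,\tau_1,\dots,\tau_d)=\exp\sum_{k\neq0}\frac{\e(kz)}{k\prod_i(1-\e(k\tau_i))}.
\end{equation}
For $\tau_i$ in the upper half-plane this follows by expanding the logarithms, as in \cite{FV}. The general case follows because both sides obey the same extension rule.

Let $\ba$ be a generic $d$-tuple in $\Lambda$. Following \cite{FHRZ,Morain}, write $\det(\ba,\xi)=l\,\xi(\gamma)$ with $l>0$ and $\gamma=\gamma_\ba\in L$ primitive. Choose $\alpha_i\in L$ with $a_j(\alpha_i)=0$ for $j\neq i$ and $N_i=a_i(\alpha_i)>0$. Put $\tau_i=x(\alpha_i)/x(\gamma)$. This number is not real, because $x$, $\overline x$ and the $a_j$ with $j\ne i$ form a basis. Let $\Pi$ be the set of $y\in h+L$ such that $0<a_i(y+\delta\nu)<N_i$ for all $i$ and all small $\delta>0$. Define the finite product
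$$
\Gamma_\ba(h;L)=\prod_{y\in\Pi/\Z\gamma}\Gamma\Big(\frac{x(y)}{x(\gamma)},\tau_1,\dots,\tau_d\Big).
$$
Finally, let $B_\ba(h;L)$ be the contribution to $G_0(h;\ba;x)-G_0(h;\ba;\overline x)$ of the finitely many classes $\xi$ with $\xi(\gamma)=0$.

\begin{theorem}\label{T:one}
Let $\fz=\sum n_\ba\,\ba$ be a generic fundamental cycle, admissible or not. Then $B_\ba(h;L)\in\pi\overline\Q$ and
$$\zeta'(h+L,0)=\sum_\ba n_\ba\big(\log|\Gamma_\ba(h;L)|^2+B_\ba(h;L)\big).$$
Suppose moreover that $L'$ is a $U$-stable lattice with $h\notin L'$, and that for some integer $N\geq 1$ we have $L'=L+\Z\gamma_\ba/N$ for every $\ba$ occurring in $\fz$. Then
$$
\zeta'(h+L',0)-N\zeta'(h+L,0)=\sum_\ba n_\ba\log\left|\frac{\Gamma_\ba(h;L')}{\Gamma_\ba(h;L)^N}\right|^2.
$$
\end{theorem}

\begin{proof}
We compute the terms of $G_0(h';\ba;x)$ at $h'=h+\delta\nu$. Let $k=\xi(\gamma)\neq0$. Evaluating $\xi=\sum\mu_ia_i+tx$ at $\gamma$ and at $\alpha_i$ gives $t=k/x(\gamma)$ and $\e(-N_i\mu_i)=\e(k\tau_i)$. Substitute
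$$\frac1{1-\e(-\mu_i)}=\frac{1+\e(-\mu_i)+\dots+\e(-(N_i-1)\mu_i)}{1-\e(k\tau_i)}$$
in \eqref{eq:term}, and use $\sum_i\mu_ia_i(y)=\xi(y)-tx(y)$. We get
$$
T_\xi(0;h')=\frac1{l\,k\prod_i(1-\e(k\tau_i))}\sum_y\e(\xi(h'-y))\,\e\Big(k\frac{x(y)}{x(\gamma)}\Big).
$$
Here $y$ runs over the classes in $(L\otimes\R)/\R\gamma$ with $a_i(y)\in a_i(h')+\Z$ and $0<a_i(y)<N_i$.

The classes $\xi$ with $\xi(\gamma)=k$ form a coset of the group $(\Lambda\cap\ker\gamma)/M$, which has order $l$. The sum of $\e(\xi(h'-y))$ over this coset vanishes unless $y$ can be chosen in $h'+L$, and it then equals $l$. Since $x(\nu)=0$, formula \eqref{eq:loggamma} shows that the terms with $k\neq0$ add up to a logarithm of $\Gamma_\ba(h;L)$. Replacing $x$ by $\overline x$ and $k$ by $-k$ changes this sum into minus its complex conjugate. The first formula now follows from Lemma \ref{L:walls}.

If $\xi(\gamma)=0$, then $t(\xi)=0$, while the $\mu_i(\xi)$ and the limits of the $y_i$ are rational. So $t(\theta)T_\xi(\theta;h)$ is a Laurent series in $2\pi\ii\theta$ with algebraic coefficients. Only its part of degree one contributes to $[T_\xi]_0$, whence $B_\ba\in\pi\overline\Q$.

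Replacing $L$ by $L'$ does not change $\Lambda\cap\ker\gamma$, and divides $\det$ by $N$. Hence $B_\ba(h;L')=NB_\ba(h;L)$, which gives the second formula.
\end{proof}

The second formula has the shape conjectured by Morain \cite{Morain0,Morain}. We have not compared our cycles with his choices of base points and orientations.

\subsection{Complex cubic fields}
Take the data $\ff,\fb,\mathfrak a,h,\varepsilon,a,b$ of \cite[\S2.2]{BCG}, with $L=\ff\fb^{-1}$ and $U=\varepsilon^\Z$. Number the embeddings as $(\overline\sigma_\C,\sigma_\R,\sigma_\C)$. Our orientation of $\Lambda$ is then the one used there.

In that paper $\sigma_\R(\varepsilon)<1$ and $b(y)=a(\varepsilon^{-1}y)$. So $\varepsilon^{-1}$ is our positive generator of $U$, and $\fz_a=(a,b)$. This pair is generic because the conjugates of $\varepsilon$ are distinct. Choose $\nu$ with $a(\nu)>0$, so that $b(\nu)>0$ too. Since $a(h)=b(h)=0$, the set $\Pi$ is defined by $0\leq a(y)<N_1$ and $0\le b(y)<N_2$. Thus $\Gamma_{(a,b)}(h;L)$ is the product that expresses $\Gamma_{a,b}(h(\mathbf x),\mathbf x;L)$ in \cite[\S2.1]{BCG}.

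Finally $h\equiv1\bmod L$, and $\mathfrak a^{-1}L=L+\Z\gamma/\Nm(\mathfrak a)$ by the proof of \cite[Lemma 2.2]{BCG}. Theorem \ref{T:one} gives
$$
\zeta_\ff'(\mathfrak{ab},0)-\Nm(\mathfrak a)\,\zeta'_\ff(\fb,0)=\log|\mathbf\Gamma_{\mathfrak a,h}(\ff\fb^{-1})|^2,
$$
which is \cite[Theorem 3.2]{BCG}.

\section{An example with two complex places}

We derive \eqref{eq:example}, keeping its notation. Let $\sigma_3(\zeta)=\e(1/5)$ and $\sigma_4(\zeta)=\e(2/5)$. Put $\mathcal O=\Z[\varepsilon]$, and take
$$L=\mathcal O_K=\mathcal O+\mathcal O(\zeta-1),\qquad h=2(\zeta-1)/\sqrt5,\qquad U=(-\varepsilon^2)^\Z.$$
The class number of $K$ is $1$, and its units surject onto $(\mathcal O_K/(1-\zeta))^\times$ with a kernel in which $U$ has index $5$. Hence
$$\zeta(h+L,s)=5(5^s-1)\zeta_K(s)=-\log5\cdot\log\varepsilon\cdot s^2+O(s^3).$$

Let $a_1,a_2\in\Lambda$ vanish on $\mathcal O$ and be dual to $\varepsilon^{-1}(\zeta-1)$ and $\varepsilon(\zeta-1)$. Then $a_2=-\varepsilon^2a_1$ and $y_1=y_2=2/5$. The chain $-(a_1,a_2)$ is a fundamental cycle, and $\det(a_1,a_2,\Phi)=\sqrt5$ for every $\Phi$.

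Let $\tr$ now denote the trace of $\Q(\sqrt5)$. The classes of $\Lambda/M$ are represented by the $\xi$ that vanish on $\mathcal O(\zeta-1)$ and equal $y\mapsto\tr(\varepsilon\alpha y/\sqrt5)$ on $\mathcal O$, for $\alpha\in\mathcal O$. For such $\xi$ we have
$$t_1t_2=\alpha\alpha'/5,\qquad \mu_1=-T_\Phi(\alpha),\qquad \mu_2=-T_\Phi(\varepsilon^2\alpha),$$
where $T_\Phi(\alpha)=(\alpha\,\varphi_1(\zeta-1)-\alpha'\varphi_2(\zeta-1))/\sqrt5$. The imaginary part of $T_\Phi(\alpha)$ is a non-zero multiple of $\varepsilon\alpha\pm\alpha'$. It does not vanish for $\alpha\neq0$, because $\varepsilon\varepsilon'=-1$. The terms of $G_0$ with $\alpha\neq0$ therefore add up to $\sqrt5\,W_\Phi$, where
$$W_\Phi=\sum_{\alpha\neq0}\frac{\psi(T_\Phi(\alpha))\,\psi(T_\Phi(\varepsilon^2\alpha))}{\alpha\alpha'}.$$

For $\Phi=(\sigma_3,\sigma_4)$ this is the series $W$ in \eqref{eq:example}. We have $\mathrm{Re}\,T_\Phi(\alpha)=-\tr(\alpha/\varepsilon)/2$, so $\mathrm{Re}(T_\Phi(\alpha)+T_\Phi(\varepsilon^2\alpha))\in\frac52\Z$. Hence every term is real, and conjugate types give the same sum. Moreover $T_{(\sigma_3,\sigma_2)}(\alpha)\equiv T(\alpha'/\varepsilon)$ modulo $\Z$. The substitution $\alpha\mapsto\varepsilon^{-3}\alpha'$, which changes the sign of $\alpha\alpha'$, then gives $W_{(\sigma_3,\sigma_2)}=-W$. Thus $\sum_\Phi\sgn(\Phi)W_\Phi=4W$.

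At $\alpha=0$ we have $t_j(\theta)=\theta_j+\theta_{j+2}$, and only $\Phi=(\sigma_3,\sigma_4)$ contributes to the constant term. Let $B_j$ be the value at $2/5$ of the $j$-th Bernoulli polynomial. The contribution is $4\pi^2$ times the coefficient of $w_1w_2$ in
$$\sum_{j+l=4}\frac{B_jB_l}{j!\,l!}\,(\varepsilon^{-1}w_1-\varepsilon w_2)^{j-1}(\varepsilon w_1-\varepsilon^{-1}w_2)^{l-1}.$$
This coefficient is $-\frac23B_1B_3-\frac34B_2^2+\frac38B_4=\frac1{150}$. Theorem \ref{T:main} now gives \eqref{eq:example}. As a check, summing the largest terms gives $W\approx0.05716$, and both sides of \eqref{eq:example} are $0.7745$ to four decimal places.

\end{document}
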